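\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{prob}[thm]{PROBLEM}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\oK}{\overline K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Settled elements in arithmetic iterated monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boston and Jones conjectured that settled elements are dense in the arboreal Galois group of a quadratic polynomial. Cortez and Lukina raised the question in every degree, and proved its generic form for the quadratic Chebyshev polynomial. Ejder and Ko\c cak did so for quadratic polynomials with periodic critical point. We prove the generic form in full: the profinite arithmetic iterated monodromy group of every polynomial of degree at least $2$ over a number field is densely settled. The same holds for tamely ramified polynomials over any finitely generated field. The main new step is a persistence theorem: an arithmetic element close to a minimal geometric element can be corrected, inside a fixed branching subgroup, to a minimal element.
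\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages of a point under a polynomial form a rooted tree, on which the absolute Galois group of the ground field acts. Motivated by the factorization of iterates modulo primes, Boston and Jones \cite{BJ07,BJ09} conjectured that, for quadratic polynomials, the image of this action contains a dense set of \emph{settled} elements. For a transcendental base point the image is the profinite arithmetic iterated monodromy group. In this paper we prove that settled elements are dense in this group for every polynomial over a number field, whatever its degree and its critical orbits.

Section \ref{ss-settled} recalls the problem and the earlier work. Section \ref{ss-branch} introduces the subgroup in which our constructions take place. The results are stated in Section \ref{ss-main}.

\subsection{Settled elements and arboreal representations}\label{ss-settled}
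Let $T$ be the $d$-ary rooted tree, with levels $V_n$ and boundary $\partial T$.

\begin{defn}\cite{BJ09,CL}
Let $g\in\Aut(T)$. A cycle of $g$ on $V_n$ is \emph{stable} if, at each higher level, the vertices above it form a single cycle. The element $g$ is \emph{settled} if the proportion of vertices of $V_n$ in stable cycles tends to $1$. It is \emph{minimal} if it is transitive on every level. A closed subgroup of $\Aut(T)$ is \emph{densely settled} if its settled elements are dense in it.
\end{defn}

Let $K$ be a field and let $f\in K[x]$ have degree $d\geq2$. We call $f$ \emph{tame} if the characteristic of $K$ divides none of the local degrees of $f$, including the local degree $d$ at infinity. This is automatic in characteristic $0$ or greater than $d$. For $t$ transcendental, the sets $f^{-n}(t)$ are then the levels of a $d$-ary tree. The absolute Galois groups of $K(t)$ and $\oK(t)$ act on it, and their images are the \emph{arithmetic} and \emph{geometric} iterated monodromy groups
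$$A=\fG_{\rm arith}(f),\qquad G=\fG_{\rm geom}(f)\trianglelefteq A.$$
If $\alpha\in K$ is not post-critical, the action on the preimages of $\alpha$ is the arboreal representation $\rho_{f,\alpha}$. Its image is conjugate to a subgroup of $A$.

Cortez and Lukina \cite[Problem 1.5]{CL} asked, for polynomials of any degree over number fields, when this image is densely settled. They treated $A$ as the generic case of the question. They proved that $A$ is densely settled for the quadratic Chebyshev polynomial, although $G$ is not \cite[Theorem 1.12]{CL}. For the other quadratic polynomials with strictly pre-periodic critical point they obtained evidence, in terms of Weyl groups \cite[Theorem 1.15]{CL}. They also handled certain iterated wreath products. Ejder and Ko\c cak \cite[Theorem 1.1]{EK} then proved that $A$ is densely settled when $f$ is quadratic with periodic critical point and $K$ is finitely generated of characteristic different from $2$. Both papers use the explicit generators found by Pink \cite{Pink} in degree $2$.

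Two difficulties arise in general. First, $G$ may have infinite index in $A$, as happens for $x^2-1$ over $\QQ$ \cite{Pink}. Then settled elements of $G$ are of no direct use in approximating elements of $A$. Second, stability of a cycle is a condition on infinitely many levels. For quadratic post-critically finite polynomials it reduces to finitely many signs, but in higher degree it need not be an open condition.

\subsection{The branching subgroup}\label{ss-branch}
We label $T$ by words so that $G$ and $A$ are self-similar, see Section \ref{ss-sections}. For a vertex $v$ and $g\in\Aut(T)$, let $v*g$ act as $g$ on the subtree $T_v$ above $v$, and trivially elsewhere.

\begin{defn}
The \emph{branching subgroup} of $G$, and its copy at level $n$, are
$$B=\{g\in G: v*g\in G\text{ for every vertex }v\},\qquad B_n=\prod_{v\in V_n}v*B.$$
\end{defn}

The group $B_n$ lies in $B$ and acts trivially on $V_n$. It lets us change an element above one cycle without disturbing it above the others.

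We call $f$ \emph{special} if it is affinely conjugate over $\oK$ to $x^d$ or to $\pm T_d$, where $T_d(u+u^{-1})=u^d+u^{-d}$. For all other tame polynomials $B$ turns out to be large.

\subsection{Main results}\label{ss-main}

\begin{thm}\label{thm-main}
Let $K$ be a finitely generated field, for instance a number field or a finite field. Let $f\in K[x]$ be a tame polynomial of degree $d\geq2$. Then $\fG_{\rm arith}(f)$ is densely settled.
\end{thm}

This answers the generic case of \cite[Problem 1.5]{CL} completely, and it contains the theorems on $\fG_{\rm arith}(f)$ quoted above. For non-special polynomials we prove more.

\begin{thm}\label{thm-coset}
Let $f$ be a tame, non-special polynomial over any field, and let $n\geq0$. Then every coset of $B_n$ in $A$ contains a settled element. Hence every closed subgroup of $A$ containing some $B_n$ is densely settled.
\end{thm}

In particular, settled elements are dense in each coset of $G$ in $A$. Over a finite field this includes the coset containing the Frobenius elements of the rational points. The passage from $G$ to $A$ rests on the following substitute for the openness of minimality.

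\begin{thm}\label{thm-persist}
Let $f$ be as in Theorem \ref{thm-coset}. Then:
\begin{enumerate}
\item The group $G/B$ is virtually abelian.
\item There is an open normal subgroup $W$ of $A$ such that, for every minimal $b\in G$ and every $g\in bW$, the coset $gB$ contains a minimal element.
\end{enumerate}
\end{thm}

Theorem \ref{thm-main} has the following consequence for individual base points.

\begin{cor}\label{cor-special}
Let $f$ be a polynomial of degree $d\geq2$ over a number field $K$.
\begin{enumerate}
\item If the image of $\rho_{f,\alpha}$ has finite index in $A$, then it is densely settled.
\item Suppose $f$ is post-critically finite and $G$ acts on $V_1$ through a $p$-group. Then the image of $\rho_{f,\alpha}$ is densely settled for all $\alpha\in K$ outside a thin set.
\end{enumerate}
\end{cor}

\begin{remark}
Neither hypothesis in Theorem \ref{thm-main} can be omitted. Over $\mathbb C$ the Chebyshev polynomial is a counterexample \cite[Theorem 1.12]{CL}. For the wild polynomial $x^2+x$ over $\mathbb F_2$, each element of $A$ acts on $V_n$ as an affine transformation of $\mathbb F_2^n$ of $2$-power order. This order is less than $2(n+1)$, so no cycle is stable.
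\end{remark}

We do not prove the conjecture of Boston and Jones for every base point. Theorem \ref{thm-coset} shows that an affirmative answer to the following question, which asks for less than finite index, would suffice for a given pair $(f,\alpha)$.

\begin{prob}
Let $f$ be non-special over a number field. For which $\alpha$ does the image of $\rho_{f,\alpha}$ contain some $B_n$?
\end{prob}

The paper is organized as follows. Section \ref{sec-background} contains background. Section \ref{sec-branch} shows that $B\neq1$. Branching results of this kind are known in several settings \cite{BN,Pink,Zhu}, and we include a proof of the version we need without claiming it as new. In Section \ref{sec-quotient} we study $G/B$. Section \ref{sec-stable} constructs stable cycles and finishes the proof of Theorem \ref{thm-persist}. The remaining results are proved in Section \ref{sec-proofs}.

\section{Iterated monodromy groups}\label{sec-background}

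Throughout, $f$ is tame. Shrinking $K$ leaves $G$ unchanged and can only enlarge $A$, so we assume that $K$ is finitely generated. Subgroups, including commutator subgroups, are closed unless we say otherwise.

\subsection{Sections and first returns}\label{ss-sections}
Let $\Omega$ be an algebraic closure of $K(t)$. For each $v\in V_1$ choose a $\oK$-automorphism $\tau_v$ of $\Omega$ with $\tau_v(t)=v$. Composing these gives such an automorphism $\tau_v$ for every vertex $v$. It identifies $T$ with $T_v$, and labels the vertices by words.

The \emph{section} of $g$ at $v$ is $g|_v=\tau_{gv}^{-1}g\tau_v$. For a subgroup $H$, let $H_v$ be the stabilizer of $v$, let $H(n)$ be the pointwise stabilizer of $V_n$, and put $H^v=\{h|_v:h\in H_v\}$. A Galois automorphism and its sections act in the same way on $\oK$, and $\tau_v$ maps $K(t)$ onto $K(v)$. Hence
\begin{equation}\label{eq-selfsim}
g|_v\in gG\quad(g\in A),\qquad A^v=A,\qquad G^v=G.
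\end{equation}

If $v\in V_n$ lies in a cycle of $g$ of length $\ell$, the \emph{first return} of $g$ at $v$ is $g[v]=g^\ell|_v$. First returns are called descendants in \cite{EK}. The cycle is stable exactly when $g[v]$ is minimal. For $g\in A$ we have $g[v]\in g^\ell G$.

We use the following rule repeatedly: \emph{replacing $g$ by $g\cdot(v*h)$ replaces $g[v]$ by $g[v]h$, and changes neither the action on $V_n$ nor the action outside $T_v$.}

\subsection{Inertia}
Let $e_n(y)$ be the local degree of $f^n$ at $y$. Let $P\subset\oK$ be the union of the sets of finite critical values of the iterates of $f$. Fix a compatible system of roots of unity. It determines, up to conjugacy in $G$, a generator $g_q$ of an inertia group $I_q$ above each $q\in\oK\cup\{\infty\}$. For finite $q$ we have $g_q\neq1$ if and only if $q\in P$. We recall three standard facts.

\begin{enumerate}
\item[(I1)] The cycles of $g_q$ on $V_n$ correspond to the points $y\in f^{-n}(q)$. The cycle of $y$ has length $e_n(y)$, and its first returns are conjugate in $G$ to $g_y$.
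\item[(I2)] The group of a tame Galois cover of the line over $\oK$ is generated by suitable inertia generators, one for each finite branch point, whose product generates an inertia group at infinity \cite[XIII, 2.12]{SGA}.
\item[(I3)] If $\sigma\in\Aut(\Omega/K(t))$ fixes $q$ and has cyclotomic character $k$, then $\sigma g_q\sigma^{-1}$ is conjugate in $G$ to $g_q^k$.
\end{enumerate}

By (I2) and compactness, we may choose the $g_q$, $q\in P$, so that they topologically generate $G$. By (I1), $a=g_\infty$ is minimal. We identify $\partial T$ with $\ZZ_d=\varprojlim\ZZ/d^n\ZZ$ so that $a(x)=x+1$. By (I2), a quotient of $G$ in which at most one $g_q$, $q\in P$, survives is topologically generated by $a$.

\subsection{The post-critical set}
The set $P$ is a finite union of forward orbits, and $f^n$ is injective on each infinite orbit. So there is a constant $C$ with
\begin{equation}\label{eq-C}
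|P\cap f^{-n}(q)|\leq C\qquad\text{for all $q$ and $n$.}
\end{equation}

Call $q\in P$ \emph{isolated} if, for every $n$, the fibre of $f^n$ through $q$ is unramified and contains no other point of $P$. All but finitely many points of $P$ are isolated. Indeed, the grand orbit of a point with infinite orbit carries a height function $h$ with $h\circ f=h+1$. The critical orbits in it eventually merge, so its post-critical points of large height are isolated.

Let $\Sigma$ be the set of $q\in P$ such that $e_n(y)>1$ for all $n\geq1$ and all $y\in f^{-n}(q)\setminus P$. The bound on $\Sigma$ below is the usual count for exceptional sets, see \cite{MS,Jones}.

\begin{lemma}\label{lem-sigma}
Suppose $f$ is non-special. Then:
\begin{enumerate}
\item $|\Sigma|\leq1$ and $\Sigma\neq P$.
\item For $q\in P$, some positive power of $g_q$ is the identity on a subtree. If $q\notin\Sigma$, then $g_q$ itself is.
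\item For all sufficiently large $n$ and all $q\in P\setminus\Sigma$, there is $y\notin P$ with $f^n(y)=f^n(q)$ and $e_n(y)\mid e_n(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of an isolated point has an unramified preimage outside $P$, so $\Sigma$ is finite. Every unramified $f$-preimage of a point of $\Sigma$ lies in $\Sigma$. The Riemann--Hurwitz formula therefore gives
$$d-1\geq\tfrac12\bigl(d|\Sigma|-|\Sigma|\bigr).$$
If $|\Sigma|=2$, then $f^{-1}(\Sigma)$ consists of $\Sigma$ and $d-1$ double points. The characteristic is then not $2$, and we may assume $\Sigma=\{\pm2\}$. Thus $f(x)^2-4=(x^2-4)R(x)^2$ for a polynomial $R$. With $x=u+u^{-1}$, the Laurent polynomial $\frac12(f(x)+(u-u^{-1})R(x))$ is inverted by $u\mapsto u^{-1}$. So it is $\pm u^{\pm d}$, and $f=\pm T_d$. Hence $|\Sigma|\leq1$.

If $P$ is a single point, or if $f^{-1}(q)=\{q\}$ for some $q$, then $f$ is conjugate to $x^d$. This proves (1). It also shows that a point of $\Sigma$ has a preimage outside $\Sigma$, and hence an iterated preimage outside $P$. Now (2) follows from (I1).

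Preimages of points outside $P$ are unramified and lie outside $P$. So there is $n_0$ such that, for all $n\geq n_0$, each point of $P\setminus\Sigma$ has an unramified $f^n$-preimage outside $P$. This proves (3) when $f^n(q)\notin\Sigma$.

Suppose $\Sigma=\{q_0\}$ and $f^n(q)=q_0$. For large $n$ this forces $q_0$ to be periodic. Take $n_0$ divisible by its period. Only finitely many points of $P$ eventually map to $q_0$, so for large $n$ we also have $f^{n-n_0}(q)=q_0$. Choose $y\notin P$ with $f^{n_0}(y)=q$ and $e_{n_0}(y)=1$. Then $f^n(y)=q_0$, and $e_n(y)=e_{n-n_0}(q)$ divides $e_n(q)$.
\end{proof}

From here until Section \ref{ss-special}, $f$ is non-special. By the lemma, $G$ contains an element $u_0\neq1$ which is the identity on a subtree. In particular, the transitive group $G$ is not abelian.

\section{Normal subgroups and branching}\label{sec-branch}

\subsection{Invariant partitions}
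In characteristic $0$ the next lemma also follows from the results of Zieve and M\"uller \cite{ZM} on decompositions of iterates.

\begin{lemma}\label{lem-partition}
A $G$-invariant partition of $\partial T$ into closed sets consists either of points or of open sets.
\end{lemma}

\begin{proof}
Since $a\in G$, the parts are the cosets of a closed subgroup $Y$ of $\ZZ_d$. Suppose $Y$ is neither zero nor open. Restricting to $\partial T_v$, where $v\in V_n$, gives a $G$-invariant partition with subgroup $\{z:d^nz\in Y\}$. Taking $n$ large, we may thus assume that $d=d'd''$ with $d',d''>1$ coprime, and $Y=\ZZ_{d''}$. Let $L$ be the kernel of the action of $G$ on $\ZZ_d/Y=\ZZ_{d'}$.

Choose $n$ with $D=(d'')^n>12C$, and let $v\in V_n$. The residue classes modulo $(d')^n$ are blocks in $V_n$. They correspond to a decomposition $f^n=R\circ S$ into polynomials with $\deg S=D$. The stabilizer of the block of $v$ is the Galois group over $\oK(S(v))$. Let $H$ be the group it induces on the image of $\partial T_v$ in $\ZZ_{d'}$. This image is again a copy of $\ZZ_{d'}$, and $H$ contains the group $G/L$ induced by $G_v$.

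Let $o(z)\leq\infty$ be the order in $H$ of inertia at the place $S(v)=z\in\oK$. If $y\in S^{-1}(z)\setminus P$, then inertia at $y$ acts trivially on $T_v$, so $o(z)$ divides the local degree of $S$ at $y$. Thus $|S^{-1}(z)|\leq C+D/o(z)$, and Riemann--Hurwitz gives
$$\sum_{o(z)>1}\Bigl(1-\frac1{o(z)}-\frac CD\Bigr)<1.$$
So the sum has at most one term, or it has two terms, both with $o(z)=2$. By (I2), $H$ is procyclic or pro-dihedral, and its rotation subgroup is the transitive inertia group at infinity. Hence $H$ acts by maps $x\mapsto\pm x+c$, and no non-trivial element of $G/L$ is the identity on an open set.

By Lemma \ref{lem-sigma}, all but at most one of the generators $g_q$ lie in $L$, and the remaining one has finite order modulo $L$. So $G/L$ is finite. This is absurd, since it is transitive on $\ZZ_{d'}$.
\end{proof}

\subsection{Sections of normal subgroups}
If $N\trianglelefteq G$, then by \eqref{eq-selfsim} the group $N^v$ is normal in $G$ and depends only on the level $n$ of $v$. We denote it by $N^{(n)}$. Note that $(N^{(n)})^{(j)}=N^{(n+j)}$.

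\begin{lemma}\label{lem-full}
If $1\neq N\trianglelefteq G$, then $N^{(n)}=G$ for all large $n$.
\end{lemma}

\begin{proof}
The orbits of $N$ are open by Lemma \ref{lem-partition}. Replacing $N$ by some $N^{(n)}$, we may assume it is transitive on $\partial T$. Then so is every $N^{(n)}$.

Let $n$ be large, let $q\in P\setminus\Sigma$, and take $y$ from Lemma \ref{lem-sigma}(3). Put $u=g_{f^n(q)}^{e_n(q)}$. By (I1), $u$ fixes vertices $v,v'\in V_n$ such that $u|_v$ is conjugate to $g_q$ and $u|_{v'}=1$. Choose $h\in N$ with $hv=v'$. Then $h^{-1}u^{-1}hu\in N_v$ has section $u|_v$ at $v$. So $g_q\in N^{(n)}$. As $|\Sigma|\leq1$, the group $G/N^{(n)}$ is generated by $a$ for all large $n$.

Now fix $v\in V_1$ and write $a=h\gamma$ with $h\in N^{(n)}$ and $\gamma\in G_v$. Taking $d$-th powers and then sections at $v$ gives $a[v]\equiv(\gamma|_v)^d$ modulo $N^{(n+1)}$. Since $a[v]$ is conjugate to $a$, the group $G/N^{(n+1)}$ is a $d$-divisible quotient of $\ZZ_d$. Hence it is trivial.
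\end{proof}

Let $\delta(N)$ be the least $n$ with $N^{(n)}=G$, and put $\kappa=\delta([G,G])$. If $N$ and $N'$ are non-trivial normal subgroups, then $[N,N']^{(n)}\supset[G,G]$ for $n\geq\delta(N),\delta(N')$. Therefore
\begin{equation}\label{eq-comm}
[N,N']\neq1,\qquad\delta([N,G])\leq\delta(N)+\kappa.
\end{equation}

\subsection{Non-triviality of the branching subgroup}
Put
$$R_n=\{g\in G:v*g\in G\text{ for }v\in V_n\}.$$
By \eqref{eq-selfsim} and transitivity, it suffices to test one vertex $v$, and the $R_n$ form a decreasing sequence of normal subgroups of $A$. Their intersection is $B$, and $v*B\subset B$ for all $v$. The group $B$ is maximal in the following sense:
\begin{equation}\label{eq-max}
\text{if $L\subset G$, $n\geq1$ and $v*L\subset L$ for all $v\in V_n$, then $L\subset B$.}
\end{equation}

Let $1\neq N\trianglelefteq G$, let $n\geq\delta(N)$, and let $v\in V_n$. For $r\in R_n$ and $g\in G$, choose $h\in N_v$ with $h|_v=g$. Then $v*[r,g]=[v*r,h]\in N$. Thus
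\begin{equation}\label{eq-rigid}
v*[R_n,G]\subset N\qquad(v\in V_n,\ n\geq\delta(N)).
\end{equation}

\begin{prop}\label{prop-B}
The group $B$ is non-trivial.
\end{prop}

\begin{proof}
\emph{Step 1. For distinct $\xi,\eta\in\partial T$ and any $n$, some element of $G(n)$ is the identity near $\xi$ and moves $\eta$.}

Let $H_\xi$ be the closure of the group of elements of $G(n)$ which are the identity near $\xi$. For a vertex $v$, the fixed set of the pointwise stabilizer of $T_v$ in $G(n)$ is invariant under $G_v$. Since $G_v$ has open orbits, this fixed set is open. So if $H_\xi$ fixes $\eta$, then $H_\xi\subset H_\eta$. These are conjugate closed subgroups of a profinite group, so they are equal. It follows that the fixed sets of the groups $H_\xi$ form an invariant partition of $\partial T$.

Its parts are not open. Indeed, for any high enough vertex $v$ on $\xi$ we have $G(n)^v=G$. So $H_\xi$ contains an element fixing $v$ whose section at $v$ is a conjugate of $u_0$. By Lemma \ref{lem-partition}, the parts are points.

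\emph{Step 2. Each $R_n$ is non-trivial.}

Fix $u\in V_n$ and $\eta\in\partial T_u$. By Step 1 and compactness, the complement of $\partial T_u$ is covered by sets $\partial T_{v_1},\dots,\partial T_{v_s}$ such that the pointwise stabilizer $L_i$ of $T_{v_i}$ in $G$ moves $\eta$. Choose $n'\geq n$ so that $U=G(n')$ fixes all the $v_i$. Choose a vertex $w$ on $\eta$, at a level $n''\geq n'$, with $U^w=G$.

The groups $M_i=L_i\cap U_w$ are normal in $U_w$, and each moves $\eta$. To see the latter, take $l\in L_i$ with $l\eta\neq\eta$. By Step 1 there is $y\in G(n'')$ fixing $\eta$ and moving $l\eta$. Then $y^{-1}l^{-1}yl$ lies in $M_i$ and moves $\eta$.

So each $M_i^w$ is a non-trivial normal subgroup of $G$. By \eqref{eq-comm}, the iterated commutator $[M_1,\dots,M_s]$ is non-trivial. It lies in every $L_i$, so it is supported on $T_u$.

\emph{Step 3.} Put $\delta_n=\delta(R_n)$. By \eqref{eq-rigid} with $N=R_j$, we have $[R_n,G]\subset R_{n+j}$ for $n\geq\delta_j$. By \eqref{eq-comm}, $\delta_{n+j}\leq\delta_n+\kappa$ for such $n$. As $j$ is arbitrary, $\delta_n=o(n)$.

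Choose $n\geq1$ with $\delta_n+\kappa\leq n$, and put $N=[R_n,G]\neq1$. Then $\delta(N)\leq n$, so $v*N\subset N$ for $v\in V_n$ by \eqref{eq-rigid}. Hence $N\subset B$ by \eqref{eq-max}.
\end{proof}

\section{The quotient by the branching subgroup}\label{sec-quotient}

\subsection{Passing to Lie algebras}
Put $Q=G/B$. For the discrete Basilica group, the virtual nilpotence of proper quotients was proved by Francoeur \cite{Fr}. Our proof below is the standard commutator argument for subdirect products.

\begin{lemma}\label{lem-nilp}
The group $Q$ is topologically finitely generated and virtually nilpotent. If $m\geq\delta(B)$, then $R_m/B$ is central in $Q$.
\end{lemma}

\begin{proof}
If $q$ is isolated, then (I1) shows that $g_{f^n(q)}=v*g'$ for some $v\in V_n$ and some conjugate $g'$ of $g_q$. So $g_q\in B$. Hence finitely many of the $g_q$ generate $Q$.

Let $m\geq\delta(B)$ and $L=B(m)$. Each $L^v$, $v\in V_m$, is open in $B^v=G$. So
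$$E=\{g\in G(m):g|_v\in L^v\text{ for all }v\in V_m\}$$
is open in $G$. If $Z_v$ is the kernel of $g\mapsto g|_v$ on $E$, then $E=LZ_v$. The iterated commutator of all the $Z_v$ lies in their intersection, which is trivial. So $E/L$ is nilpotent. The last assertion is \eqref{eq-rigid} with $N=B$.
\end{proof}

Only primes $p\leq d$ divide the order of $G$. So $Q$ has an open normal subgroup $Q_0$ which is a product, over $p\leq d$, of torsion-free nilpotent $p$-adic analytic pro-$p$ groups; see \cite{DDMS} for the Lie theory of such groups.

Let $P_*$ be the finite set of points on periodic cycles of $f$ that contain a finite critical point. For $q\in P\setminus P_*$, the local degrees $e_n(y)$ with $f^n(y)=q$ are bounded, so $g_q$ has finite order.

We now fix $m\geq\max(1,\delta(B))$ such that $f^m$ fixes $P_*$ pointwise and $R_{2m}$ has finite index in $R_m$. This is possible because the dimensions of the groups $R_n/B$ stabilize. Write $V=V_m$. For $q\in P_*$, let $F_q\subset V$ be the cycle of $g_q$ corresponding to $q\in f^{-m}(q)$.

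Fix a prime $p$, and let $\fq$ be the $\QQ_p$-Lie algebra of the pro-$p$ factor of $Q_0$. For $g\in G$, define $\log g\in\fq$ as $e^{-1}$ times the logarithm of the $p$-component of $g^e\in Q_0$, for suitable $e\geq1$. Put $\omega_q=\log g_q$. This vanishes for $q\in P\setminus P_*$.

Let $\fq=\fq^1\supset\fq^2\supset\cdots$ be the lower central series, and put $\fq_j=\fq^j/\fq^{j+1}$. The group $A$ acts on $\fq$ by conjugation. The subgroup $B$ acts trivially, and $G$ acts on each $\fq_j$ through a finite quotient.

For a representation $S$ of $G$, let $G$ act on $S^V$ by $(gx)_{gv}=g|_v\,x_v$. Since $B^v=G$,
\begin{equation}\label{eq-inv}
\text{every $B$-invariant vector of $S^V$ has all its coordinates in $S^G$.}
\end{equation}
The group $G/B_m$ embeds in $Q\wr{\rm Sym}(V)$. Its Lie algebra is an $A$-stable subalgebra $\fg\subset\fq^V$. The map $G/B_m\to Q$ induces an equivariant surjection $\pi\colon\fg\to\fq$. We write $v*x$ for the vector with coordinate $x$ at $v$ and $0$ elsewhere.

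\begin{lemma}\label{lem-span}
\begin{enumerate}
\item Every composition factor of the $G$-module $\fq$ embeds in the permutation module $\QQ_p^V$.
\item The $G$-conjugates of the $\omega_q$, $q\in P_*$, span $\fq_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fq$ is a subquotient of $\fq^V$, each composition factor $S$ occurs in $(S')^V$ for some composition factor $S'$. This module is semisimple, as $G$ acts through a finite quotient. Since $B$ acts trivially on $S$, \eqref{eq-inv} shows that $S'$ is trivial. This proves (1).

If (2) fails, then by (1) there is a non-zero $G$-map $\lambda\colon\fq_1\to\QQ_p^V$ killing all $\omega_q$. The coordinate $\lambda_v$ is $G_v$-invariant. By the transfer, $g\mapsto\lambda_v(\log g)$ is a continuous homomorphism $G_v\to\QQ_p$. It kills all inertia groups at finite points. These generate $G_v$ by (I2), because $G_v$ is a Galois group over $\oK(v)$. So $\lambda_v=0$ for all $v$, a contradiction.
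\end{proof}

\subsection{Two cycles span the permutation module}
We need a theorem of Pakovich and Muzychuk \cite[Theorem 3.1]{PM}. Let a permutation group on $\ZZ/D\ZZ$ contain $j\mapsto j+1$. Let $\mathcal D$ be the set of $e\mid D$ for which the residue classes modulo $e$ form a block system. For $e\in\mathcal D$, let $U_e\subset\QQ^D$ consist of the $e$-periodic vectors that are orthogonal to all $e'$-periodic vectors, for every proper divisor $e'\in\mathcal D$ of $e$. The theorem says that \emph{every invariant subspace of $\QQ^D$ is a direct sum of some of the $U_e$.}

\begin{lemma}\label{lem-two}
For distinct $q,q'\in P_*$, the $G$-translates of the indicator vectors $\one_{F_q}$ and $\one_{F_{q'}}$ together span $\QQ^V$.
\end{lemma}

\begin{proof}
Write $V=\{\beta_j:j\in\ZZ/d^m\ZZ\}$ with $a\beta_j=\beta_{j+1}$. If the lemma fails, all these translates are orthogonal to some $U_e$, and clearly $e>1$. The space $U_e$ contains the Ramanujan sum
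$$c(j)=\sum_{k\in(\ZZ/e\ZZ)^\times}\exp(2\pi\sqrt{-1}\,jk/e).$$
This vector is integral and has sum zero.

Consider the function $\prod_j(\beta_j-q)^{c(j)}$ in the splitting field of $f^m(x)-t$ over $\oK(t)$. At a finite place, the factors that vanish are indexed by the empty set or by a translate of $F_q$, and they vanish to the same order. At an infinite place all factors have poles of the same order. So the function has no zeros or poles, and it is constant.

The blocks modulo $e$ give a decomposition $f^m=R\circ S$ with $\deg R=e$. The roots of $R(x)=t$ are the $\eta_j=S(\beta_j)$, $j\in\ZZ/e\ZZ$. Grouping the factors by blocks, we find that $\prod_{j\bmod e}(\eta_j-S(q))^{c(j)}$ is constant.

At infinity we have $\eta_j=x_0+\zeta^js+O(s^{-1})$. Here $s^e$ is a constant multiple of $t$, $\zeta$ is a primitive $e$-th root of unity, and $x_0$ is the mean of the roots of $R$. Since $\sum_{j\bmod e}c(j)\zeta^{-j}=e$, the product is a non-zero multiple of
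$$1+e\,(x_0-S(q))\,s^{-1}+O(s^{-2}).$$
By tameness $e\neq0$ in $K$, so $S(q)=x_0$. In the same way $S(q')=x_0$. Hence $q=f^m(q)=f^m(q')=q'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-persist}(1)}
It suffices to prove the following for every $p$. The idea is that a non-zero commutator would let us enlarge $B$.

\begin{prop}\label{prop-abelian}
The Lie algebra $\fq$ is abelian.
\end{prop}

\begin{proof}
If $p$ is the characteristic of $K$, then all $\omega_q$ vanish by tameness, and $\fq=0$ by Lemma \ref{lem-span}. So assume it is not, and suppose $\fq_2\neq0$.

\emph{Step 1: weights.} As $K$ is finitely generated, there is a Galois automorphism $\sigma$ fixing $P_*$ pointwise whose cyclotomic character $k\in\ZZ_p^\times$ has infinite order. By (I3) and Lemma \ref{lem-span}(2), $k^{-1}\sigma$ permutes a finite spanning set of $\fq_1$. After replacing $\sigma$ by a power, we may assume that it fixes $V$ and acts on $\fq_1$ as the scalar $k$. Since $\sigma|_v\in\sigma G$, after taking a further power the same holds for every $\sigma|_v$, $v\in V$. Then $\sigma$ acts on $\fq_j$ and on $\fq_j^V$ as the scalar $k^j$.

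So the filtrations of $\fq$ and $\fq^V$ are the filtrations by sums of generalized eigenspaces of $\sigma$. Passing to associated graded spaces therefore commutes with images of equivariant maps and with intersections of $\sigma$-stable subspaces. In particular, the graded pieces $\fg_j\subset\fq_j^V$ of $\fg$ form a $G$-stable graded Lie subalgebra, and $\pi$ maps $\fg_j$ onto $\fq_j$.

\emph{Step 2: an invariant commutator.} Let $\bar\omega_q\in\fq_1$ be the $G$-average of $\omega_q$. These vectors span $\fq_1^G$. Every vector of $\fq_1$ lifts to a $B$-invariant vector of $\fg_1$, whose coordinates lie in $\fq_1^G$ by \eqref{eq-inv}. So if all brackets of elements of $\fq_1^G$ vanished in $\fq_2$, we would have $\fq_2=0$. Hence there are distinct $q,q'\in P_*$ with
$$z=[\bar\omega_q,\bar\omega_{q'}]\neq0\quad\text{in }\fq_2.$$

\emph{Step 3: $v*z\in\fg_2$ for every $v\in V$.} Let $\tilde\omega_q\in\fg_1$ be the class of the logarithm of $g_q$ in $G/B_m$. The only point of $P_*$ in $f^{-m}(q)$ is $q$. By (I1), $\tilde\omega_q$ is therefore supported on $F_q$, and its coordinates there are $G$-conjugates of $\omega_q/|F_q|$.

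The element $a^{d^m}$ fixes $V$, and its sections are conjugates of $a$. By Lemma \ref{lem-span}(1), a vector of $\fq_1$ fixed by such a conjugate is fixed by $G$. So averaging over the powers of $a^{d^m}$ replaces each coordinate by its $G$-average. This gives
$$|F_q|^{-1}\one_{F_q}\otimes\bar\omega_q\in\fg_1.$$
Averaging further over $G$ gives $d^{-m}\one_V\otimes\bar\omega_q\in\fg_1$. Since $\pi(\tilde\omega_q)=\omega_q$, we get
\begin{equation}\label{eq-const}
\pi(\one_V\otimes\bar\omega_q)=d^m\bar\omega_q.
\end{equation}
The same holds for $q'$. Taking brackets, we see that $\fg_2$ contains $\one_{F_q}\otimes z$ and $\one_{F_{q'}}\otimes z$. By Lemma \ref{lem-two}, it contains $\QQ_p^V\otimes z$.

\emph{Step 4: enlarging $B$.} Let $\fr\subset\fq$ be the common Lie algebra of $R_m/B$ and $R_{2m}/B$. Then $v*\fr=\fg\cap(v*\fq)$. By Steps 1 and 3, $z$ lies in the associated graded space of $\fr$.

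For $v\in V$, the map $r\mapsto v*r$ induces a homomorphism $\iota\colon R_{2m}/B\to R_m/B$. It does not depend on $v$. Indeed, $R_m/B$ is central, so the values for different $v$ are conjugate in $Q$, and hence equal. Its derivative is the filtered endomorphism $\iota(x)=\pi(v*x)$ of $\fr$. On the graded space, \eqref{eq-const} gives
$$d^m\iota(z)=\pi(\one_V\otimes z)=[d^m\bar\omega_q,d^m\bar\omega_{q'}]=d^{2m}z.$$
So $\iota$ has an eigenvector $x\in\fr$ with eigenvalue $d^m$. For large $j$, the non-trivial subgroup $\exp(p^j\ZZ_px)$ of $R_{2m}/B$ is mapped into itself by $\iota$. Its preimage $L$ in $G$ satisfies $v*L\subset L$ for all $v\in V$, and strictly contains $B$. This contradicts \eqref{eq-max}.
\end{proof}

\subsection{Consequences}
From now on $\fq$ denotes the direct sum of the Lie algebras for all $p\leq d$. We regard the abelian group $Q_0$ as a compact open subgroup of $\fq$. Let
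$$\chi\colon G\to\fq^G$$
send $g$ to the $G$-average of $\log g$. By the transfer, $\chi$ is a continuous homomorphism. Let $\Gamma$ be the \emph{abstract} subgroup of $G$ generated by the closed groups $I_q$, $q\in P$.

\begin{cor}\label{cor-Q}
\begin{enumerate}
\item $G=\Gamma B$.
\item If $g\in G$ is transitive on $V$, then $\chi(g[v])=\chi(g)$ for all $v\in V$.
\item There is an open normal subgroup $M$ of $G$ with the following property. If $b\in G$ is minimal and $u\in M$, then $\chi(u)\in Q_0$, and $bu$ is conjugate in $Q$ to $b\,\chi(u)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The image of $\Gamma$ in $Q$ is dense. In particular it meets every coset of $Q_0$, so it contains all conjugates of the intersections of $Q_0$ with the images of the $I_q$, $q\in P_*$. There are finitely many of these, and their product is open by Lemma \ref{lem-span}(2). A dense subgroup containing an open subgroup is the whole group.

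(2) The map $g\mapsto\sum_{v\in V}\chi(g|_v)$ is a continuous homomorphism. By (I1), its value on $g_q$ is $\sum_{f^m(y)=q}\chi(g_y)$. This equals $\chi(g_q)$, because $\chi(g_y)=0$ for $y\notin P_*$ and $f^m$ fixes $P_*$ pointwise. So the homomorphism is $\chi$. If $g$ is transitive on $V$, then $g[v]$ is a product of all the sections of $g$ at $V$.

(3) Write $\fq=\fq^G\oplus\mathfrak s$ with $\mathfrak s$ stable under $G$. A minimal $b$ is transitive on $V$, so $1-\Ad(b^{-1})$ is invertible on $\mathfrak s$ by Lemma \ref{lem-span}(1). There are only finitely many such operators. Hence, for all $u$ close enough to $1$, we have $\chi(u)\in Q_0$ and
$$\chi(u)-u\in(1-\Ad(b^{-1}))Q_0$$
for every minimal $b$. For $h\in Q_0$, conjugating $bu$ by $h$ adds $(1-\Ad(b^{-1}))h$ to $u$. The claim follows.
\end{proof}

\section{Stable cycles and minimal elements}\label{sec-stable}

\subsection{Stable cycles in the geometric group}
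The tree in the next proof is the classical cactus of a polynomial. The relabelling along it is familiar from the theory of kneading automata \cite[Chapter 6]{Nekr}; see also \cite[Lemma 4.2]{Zhu}.

\begin{prop}\label{prop-stable}
Every coset of $B$ in $G$ contains an element with a stable cycle.
\end{prop}

\begin{proof}
By Corollary \ref{cor-Q}(1), the coset contains an element $g=\gamma_1\cdots\gamma_N$ with $\gamma_i\in I_{q_i}$ and $q_i\in P$. If the number of cycles of $g$ on $V_n$ is bounded, then it is eventually constant, and all cycles at high levels are stable. So we may fix $n$ such that $g$ has more than $2N(NC)^2$ cycles on $V_n$.

Let $E\subset P$ be a finite set containing the $q_i$ and the finite critical values of $f^n$. Form a bipartite graph whose nodes are the elements of $V_n$ and the cycles on $V_n$ of the $g_q$, $q\in E$. Join each cycle to its elements. The graph is connected, since these $g_q$ generate a transitive group on $V_n$. It has $|E|d^n$ edges and, by Riemann--Hurwitz, $|E|d^n+1$ nodes. So it is a tree.

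Working outwards from one node, we can therefore choose new identifications of the subtrees $T_v$, $v\in V_n$, with $T$ so that the following holds. Along each cycle $F$ of each $g_q$, $q\in E$, all sections of $g_q$ but one are trivial. The remaining section $h_F$ is conjugate in $\Aut(T)$ to $g_y$, where $y$ is the point corresponding to $F$. The sections along $F$ of any element of $I_q$ then lie in $\overline{\langle h_F\rangle}$.

Call $F$ \emph{marked} if it is a cycle of some $g_{q_i}$ and $h_F\neq1$. By \eqref{eq-C}, there are at most $NC$ marked nodes.

Each cycle of $g$ determines a closed walk in the tree, obtained by applying the letters $\gamma_i$ one at a time. Together, these walks traverse each edge at most $2N$ times. A walk visiting two given marked nodes must traverse the first edge of the geodesic between them. So at most $2N(NC)^2$ walks visit two different marked nodes.

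Thus some cycle of $g$ visits at most one marked node. Its first return is trivial or lies in a single group $\overline{\langle h_F\rangle}$. By Lemma \ref{lem-sigma}(2), some positive power of $g$ is the identity on a subtree. Choose a vertex $v$ of that subtree whose cycle is as long as possible. Then $g[v]=1$.

Finally, take $w\in V_m$ and $k\in B_w$ with $k|_w=a$. The element $g\cdot(v*k)$ lies in $gB$, and its first return at $vw$ is $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-persist}(2)}
Taking a first return loses $m$ levels of precision. The point of the proof is that Corollary \ref{cor-Q}(3) restores this precision, at the cost of a correction in $B$, because $\chi$ is conserved.

Choose successively:
\begin{itemize}
\item an integer $j$ with $G(j)\subset M$;
\item an open subgroup $\Lambda$ of $Q_0\cap\fq^G$ contained in the image of $G(j+m)$;
\item an integer $i\geq j$ with $\chi(G(i))\subset\Lambda$.
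\end{itemize}
Put $W=A(i+m)$. Call $g\in A$ \emph{admissible} if
$$g=buw,\qquad b\in G\text{ minimal},\quad u\in M,\quad\chi(u)\in\Lambda,\quad w\in W.$$
Admissibility is invariant under conjugation by $G$. We claim that \emph{if $g$ is admissible, then some element of $gB$ is transitive on $V_m$ and has an admissible first return at a vertex of $V_m$.}

Let $u'\in G(j+m)$ lift $\chi(u)\in\Lambda$, so that $\chi(u')=\chi(u)$. By Corollary \ref{cor-Q}(3), there is $h\in G$ with $h^{-1}buh\in bu'B$. Put $w'=h^{-1}wh\in W$ and $g'=bu'w'$. Then $hg'h^{-1}\in gB$, and $g'$ is transitive on $V_m$. Fix $v\in V_m$. It suffices to show that $g'[v]$ is admissible.

The element $b[v]\in G$ is minimal. Since $b$ and $bu'$ agree on $V_{j+m}$, we have
$$(bu')[v]=b[v]\,u_1,\qquad u_1\in G(j).$$
By Corollary \ref{cor-Q}(2), $\chi(u_1)=\chi(bu')-\chi(b)=\chi(u)\in\Lambda$.

Next, $g'$ and $bu'$ agree on $V_{i+m}$, so their first returns at $v$ agree on $V_i$. Also $g'[v]\in w^{d^m}G$ and $w^{d^m}\in A(i)$. Hence
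$$g'[v]=(bu')[v]\,u_2\,w^{d^m},\qquad u_2\in G(i).$$
Thus $g'[v]=b[v]\,(u_1u_2)\,w^{d^m}$, with $u_1u_2\in M$ and $\chi(u_1u_2)\in\Lambda$. This proves the claim.

Now let $g\in bW$ with $b\in G$ minimal. Then $g$ is admissible. Suppose $g_n\in gB$ is transitive on $V_{nm}$, and $g_n[v_n]$ is admissible for some $v_n\in V_{nm}$. Apply the claim to $g_n[v_n]$. We obtain $k\in B$ such that $g_{n+1}=g_n\cdot(v_n*k)$ has the same properties at level $(n+1)m$. Starting from $g_0=g$, we get a sequence in which $g_{n+1}$ agrees with $g_n$ on $V_{nm}$. Its limit is a minimal element of $gB$. \qed

\section{Densely settled iterated monodromy groups}\label{sec-proofs}

Let $\mu$ be the uniform probability measure on $\partial T$. For $g\in\Aut(T)$, let $\mathcal S(g)$ be the set of boundary points lying above a stable cycle. Then $g$ is settled if and only if $\mu(\mathcal S(g))=1$.

\subsection{First returns approach the geometric group}

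\begin{lemma}\label{lem-return}
Let $g\in A$, and let $A'$ be an open normal subgroup of $A$ containing $G$. The proportion of $v\in V_n$ with $g[v]\in A'$ tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
First we show that the fixed set of any $\sigma\in A\setminus G$ is null. The coset $\sigma G$ is closed and does not contain $1$. So there is $j$ such that none of its elements is trivial on $V_j$. By \eqref{eq-selfsim}, above each vertex fixed by $\sigma$ there is a vertex, $j$ levels higher, which $\sigma$ moves. Hence $\sigma$ fixes a proportion at most $(1-d^{-j})^n$ of $V_{nj}$.

Let $e$ be the order of $g$ in $A/A'$. For $\xi\in\partial T$, let $\ell_n(\xi)$ be the length of the cycle of $g$ through the vertex of $\xi$ at level $n$. Each $\ell_n(\xi)$ divides the next. Suppose $e$ divides none of them. Then some prime $p$, with $p^r$ exactly dividing $e$, has the property that $p^r$ divides none of them.

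Let $z\in\widehat\ZZ$ have $p$-component $p^{r-1}$ and all other components zero. Then $g^z$ fixes $\xi$, and $g^z\notin A'$. So such points $\xi$ lie in finitely many null sets. Thus, for almost every $\xi$, we have $e\mid\ell_n(\xi)$ for large $n$. The corresponding first returns lie in $g^{\ell_n(\xi)}G\subset A'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-coset}}
For $g\in A$, put
$$s(g)=\sup_{k\in B}\mu(\mathcal S(gk)).$$
Choose a vertex $v_F$ in each cycle $F$ of $g$ on $V_n$. The first returns at these vertices can be multiplied independently by elements of $B$. Therefore
\begin{equation}\label{eq-super}
s(g)\geq\sum_F\frac{|F|}{d^n}\,s(g[v_F]).
\end{equation}

We first bound $s$ from below near $G$. Let $b\in G$. By Proposition \ref{prop-stable}, there are $k\in B$ and a vertex $v$, at some level $n$, such that $(bk)[v]$ is minimal. If $g\in A$ is close enough to $b$, then $(gk)[v]\in(bk)[v]\,W$. By Theorem \ref{thm-persist}(2) and \eqref{eq-super}, $s(g)=s(gk)\geq d^{-n}$.

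Since $G$ is compact, there are $c>0$ and $n_0$ such that $s\geq c$ on $A'=G\cdot A(n_0)$. By Lemma \ref{lem-return} and \eqref{eq-super}, it follows that $s\geq c$ on all of $A$.

Now let $g\in A$ and $n\geq0$. We construct $g_j\in gB_n$ and levels $n=n_1<n_2<\cdots$ such that the cycles of $g_j$ on $V_{n_j}$ that are not stable cover a proportion at most $(1-c/2)^{j-1}$ of $V_{n_j}$.

Take $g_1=g$. Given $g_j$, consider each cycle $F$ of $g_j$ on $V_{n_j}$ that is not stable. Choose $k_F\in B$ with $\mu(\mathcal S(g_j[v_F]k_F))>c/2$, and put
$$g_{j+1}=g_j\prod_F(v_F*k_F).$$
Any sufficiently large $n_{j+1}$ then has the required property.

The element $g_{j+1}$ agrees with $g_j$ on $V_{n_j}$, and on all subtrees above the stable cycles of $g_j$ at that level. So the $g_j$ converge to an element of $gB_n$ which retains all these stable cycles. This element is settled. The last assertion of the theorem holds because the groups $B_n\subset G(n)$ decrease to the identity. \qed

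\subsection{Proof of Theorem \ref{thm-main}}\label{ss-special}
By Theorem \ref{thm-coset}, we may assume that $f$ is special. For prime $d$, the group of affine maps of $\ZZ_d$ is the normalizer studied in \cite[Theorem 1.9]{CL}. We give a direct argument for all $d$.

The group $G$ is either $\overline{\langle a\rangle}$ or its pro-dihedral extension of degree $2$. In both cases $\overline{\langle a\rangle}$ is characteristic in $G$. So $A$ acts on $\ZZ_d=\prod_{p\mid d}\ZZ_p$ by affine maps $x\mapsto kx+c$. The decomposition group at infinity shows that the multipliers $k$ include all values of the cyclotomic character.

Call $k\in\ZZ_d^\times$ \emph{regular} if each component $k_p$ has infinite order. Then $\overline{\langle k\rangle}$ is open in $\ZZ_d^\times$, since a power of $k$ lies in the product of the pro-$p$ groups $1+2p\ZZ_p$ and generates an open subgroup of each factor. As $K$ is finitely generated, the cyclotomic character takes a regular value. So the multiplier homomorphism $A\to\ZZ_d^\times$ is open, and the elements with regular multiplier are dense in $A$.

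Let $g(x)=kx+c$ with $k$ regular, and put $x^*=c/(1-k)\in\prod_{p\mid d}\QQ_p$. The orbit closure of $x$ is
$$x^*+\overline{\langle k\rangle}\,(x-x^*).$$
It is open whenever $x_p\neq x_p^*$ for all $p$, which holds almost everywhere. A point with open orbit closure lies above a stable cycle. So $g$ is settled. \qed

\subsection{Proof of Corollary \ref{cor-special}}
A closed subgroup of finite index is open, so (1) follows from Theorem \ref{thm-main}. Under the hypotheses of (2), Benedetto, Ghioca, Juul and Tucker \cite[Theorem 1.3]{BGJT} prove that there is a level $n$ with the following property: if the image of $\rho_{f,\alpha}$ agrees with $A$ on $V_n$, then it equals $A$. By Hilbert's irreducibility theorem, this happens for all $\alpha$ outside a thin set. \qed

\begin{thebibliography}{99}

\bibitem{BN} L. Bartholdi and V. Nekrashevych, \emph{Iterated monodromy groups of quadratic polynomials, I}, Groups Geom. Dyn. \textbf{2} (2008), 309--336.

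\bibitem{BGJT} R. L. Benedetto, D. Ghioca, J. Juul and T. J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.

\bibitem{BJ07} N. Boston and R. Jones, \emph{Arboreal Galois representations}, Geom. Dedicata \textbf{124} (2007), 27--35.

\bibitem{BJ09} N. Boston and R. Jones, \emph{The image of an arboreal Galois representation}, Pure Appl. Math. Q. \textbf{5} (2009), 213--225.

\bibitem{CL} M. I. Cortez and O. Lukina, \emph{Settled elements in profinite groups}, Adv. Math. \textbf{404} (2022), Paper No. 108424.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{EK} \"O. Ejder and D. Ko\c cak, \emph{Settled elements in arboreal Galois groups of quadratic PCF polynomials}, arXiv:2604.04524.

\bibitem{Fr} D. Francoeur, \emph{On maximal subgroups of infinite index in branch and weakly branch groups}, arXiv:2004.01696.

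\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Jones} R. Jones, \emph{Fixed-point-free elements of iterated monodromy groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2023--2049.

\bibitem{MS} N. Makarov and S. Smirnov, \emph{Phase transition in subhyperbolic Julia sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 125--157.

\bibitem{Nekr} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{PM} F. Pakovich and M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 633--657.

\bibitem{Pink} R. Pink, \emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\bibitem{Zhu} Z. Zhu, \emph{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.

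\bibitem{ZM} M. E. Zieve and P. M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\end{thebibliography}

\end{document}
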